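\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\wt}{\widetilde}

\title{An elementary proof of the characterization of\\ right-angled links in thickened surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kaplan-Kelly proved that a cellular weakly generalized alternating link in a thickened surface has two totally geodesic checkerboard surfaces exactly when its checkerboard polyhedra are right-angled, and exactly when its diagram is an $[n,m,n,m]$ tiling. Her proof uses Schlenker's rigidity theorem for manifolds with polyhedral boundary, together with theorems on semi-regular tilings and their links. We give a short proof that needs none of these. The main step is a comparison of two plane triangles that have an angle in common.
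\end{abstract}

\section{Introduction}

The checkerboard surfaces of an alternating link in $S^3$ cut its complement into two polyhedra, each carrying a copy of the diagram \cite{Menasco}. In general the faces of these polyhedra are not flat in the hyperbolic metric. Gan showed that only three alternating links in $S^3$ have both surfaces totally geodesic \cite{Gan}.

There are many more examples on surfaces of higher genus. Champanerkar, Kofman, and Purcell found two right-angled tilings for the thickened torus \cite{CKP}. Adams, Calderon, and Mayer built hyperbolic structures for links coming from tilings by regular polygons \cite{ACM}, and Howie and Purcell extended the polyhedral decomposition to a wide class of links on surfaces \cite{HP}. Kaplan-Kelly then characterized the right-angled examples \cite{KK}, and Futer and Kaplan-Kelly sorted them into commensurability classes \cite{FKK}. The purpose of this paper is to prove the characterization by elementary means.

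Let $F$ be a closed, connected, orientable surface of genus $g\ge1$, and let $I=[-1,1]$. Let $L\subset F\times I$ be a link with diagram $\pi(L)$ on $F\times\{0\}$. Write $M=(F\times I)\setminus L$, with $F\times\{\pm1\}$ also removed when $g=1$.

\begin{defn}
The link $L$ is \emph{cellular weakly generalized alternating} if $\pi(L)$ is alternating and checkerboard colorable, its complementary regions are disks, and it is weakly prime. The last condition means that a disk in $F$ whose boundary crosses $\pi(L)$ exactly twice meets $\pi(L)$ in an embedded arc.
\end{defn}

For such a link, $M$ has a complete hyperbolic metric of finite volume with totally geodesic boundary \cite[Theorem 4.2]{HP}. By Mostow--Prasad rigidity it is unique up to isotopy. We use these two facts only in order to speak of \emph{the} hyperbolic structure on $M$.

\begin{defn}
A surface in $M$ is \emph{totally geodesic} if it is isotopic to one whose lifts to $\HH^3$ are planes. When two surfaces have this property, we do not assume that one isotopy serves for both.
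\end{defn}

\begin{theorem}[Kaplan-Kelly {\cite[Theorem 6]{KK}}]\label{main}
For a cellular weakly generalized alternating link $L$ with diagram $\pi(L)$, the following are equivalent.
\begin{enumerate}
\item The hyperbolic structure on $M$ is obtained by realizing the two checkerboard polyhedra as right-angled generalized polyhedra and gluing their faces by rotations.
\item Both checkerboard surfaces are totally geodesic.
\item All white faces have the same number $n$ of sides, and all shaded faces have the same number $m$ of sides.
\item For some metric of constant curvature on $F$, the faces of $\pi(L)$ are regular $n$-gons and $m$-gons, arranged in the pattern $[n,m,n,m]$ at each vertex. Here $n=m$ is allowed.
\end{enumerate}
\end{theorem}

These links are called \emph{right-angled generalized completely realizable} (RGCR).

The difficult implication is $(2)\Rightarrow(3)$. In \cite{KK}, the two polyhedra are first realized geometrically, using \cite{TT}, and are then shown to be isometric by Schlenker's theorem \cite[Theorem 8.15]{Schlenker}. A cross ratio formula from \cite{AR} completes the argument. The passage from (3) to (1) quotes the tiling theorems of \cite{DG,DM} and the geometric decomposition of \cite{ACM}.

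Our proof of $(2)\Rightarrow(3)$ neither realizes the polyhedra nor uses rigidity in dimension three. It records one number for each face of each polyhedron, the radius of a circle. Adding up the angles of plane triangles shows that the two polyhedra have the same radii. This makes the faces regular, and a reflection shows that neighboring faces of one color are congruent. The other implications are direct constructions.

Several ideas come from earlier work. The plan of comparing the two polyhedra, deducing regularity, and then comparing faces across a crossing is due to Gan \cite{Gan} and Kaplan-Kelly \cite{KK}. So is the use of congruent parallelograms in the cusps. The argument for Lemma~\ref{radii} adapts Thurston's uniqueness argument for circle patterns \cite[\S13.7]{Thurston}, and its conclusion also follows from the variational principle of Bobenko and Springborn \cite{BS}. The subdivision into right triangles in Section~\ref{right} is classical (see \cite{EEK}). The pyramids there are halves of the bipyramids of \cite{ACM}, and their angles are computed as in \cite{KK}. All of these steps are proved below.

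\subsection{Organization}
Section~\ref{top} recalls the checkerboard decomposition. Section~\ref{geod} proves $(2)\Rightarrow(3)$. Section~\ref{right} completes the proof of Theorem~\ref{main} and treats the torus.

\section{The Topological Decomposition}\label{top}

Let $\Gamma\subset F$ be the $4$-valent graph underlying $\pi(L)$. Each edge of $\Gamma$ has an \emph{over-end} and an \emph{under-end}. Directing the edges from over-end to under-end orients the boundary of every face.

Let $W$ and $B$ be the white and shaded checkerboard surfaces. They intersect in the \emph{crossing arcs}, one at each crossing. These arcs cut $W$ and $B$ into disks, one for each face of $\Gamma$, which we also call faces. We use the following standard description.

\begin{prop}[Menasco \cite{Menasco}; Howie--Purcell {\cite[Propositions 3.1 and 3.3]{HP}}]\label{decomp}
Cutting $M$ along $W\cup B$ gives two generalized polyhedra $P^+$ and $P^-$. Each is a copy of $F\times[0,1]$, or of $F\times[0,1)$ if $g=1$, with $\Gamma$ drawn on $F\times\{0\}$ and its vertices removed. An edge of $\Gamma$ represents the crossing arc at its under-end in $P^+$, and the crossing arc at its over-end in $P^-$. Thus each face of $P^+$ is glued to the same face of $P^-$ with a rotation by one step, and four edges are identified to each crossing arc.
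\end{prop}

Consider the torus $T$ around a component of $L$. Each of $W$ and $B$ meets $T$ in one simple closed curve. The two curves cut $T$ into quadrilaterals, which are links of ideal vertices of $P^\pm$.

Let $e$ be an edge of $\Gamma$ on this component. Alongside $e$, the two faces that border it meet $T$ in arcs $w_e\subset W$ and $b_e\subset B$. Both arcs run from the crossing arc at the over-end of $e$ to the crossing arc at its under-end, and at each end they bound a corner of a quadrilateral. The corner at their initial point is a cross-section of the edge $e$ of $P^-$. The corner at their terminal point is a cross-section of the edge $e$ of $P^+$.

\section{Totally Geodesic Checkerboard Surfaces}\label{geod}

In this section $W$ and $B$ are isotopic to surfaces $W^*$ and $B^*$ that lift to planes. We take the two isotopies to be products in the cusps, and regard the universal cover $\wt M$ as a convex subset of $\HH^3$. A \emph{sheet} is a component of the preimage of $W$ or of $B$. The lifted isotopies move each sheet $S$ to a plane $S^*$, while preserving every cusp and every boundary plane of $\wt M$.

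\begin{lemma}\label{lattice}
\leavevmode
\begin{enumerate}
\item[(a)] Place a parabolic point of a cusp of $L$ at $\infty$. The two curves on its torus lift to a square grid, with one lifted crossing arc at each grid vertex $(j,k)\in\mathbb Z^2$. The far end of this arc is $z_0+j\omega+k\beta$, where $z_0,\omega,\beta\in\mathbb C$ are fixed and $\omega,\beta$ are independent over $\mathbb R$.
\item[(b)] Every face has at least three sides. The faces in a sheet $S$ straighten to convex ideal polygons that tile $S^*$ in the same pattern.
\end{enumerate}
\end{lemma}

\begin{proof}
Weak primality excludes one-sided faces. Hence every crossing arc is essential in $W$ and in $B$, since an outermost inessential one would cut off such a face. As $W^*$ is totally geodesic, the two ends of a lifted crossing arc are distinct parabolic points.

The two curves cut the torus into quadrilaterals, so they have different slopes and lift to a square grid. The planes through $\infty$ that cover $W^*$ stand over the orbit of a single line under the cusp translations. These lines are therefore parallel and equally spaced, and they occur in the same order as the white grid lines. The same holds for $B^*$, with another direction. A lifted crossing arc lies in one white and one shaded sheet, so its far end is the intersection of the two corresponding lines. This proves (a).

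By (a), the two sides of a lifted face at any corner have different far ends. So there are no two-sided faces, and hence no two crossing arcs are parallel in $W$ or in $B$. Disjoint, essential, pairwise non-parallel arcs on a cusped hyperbolic surface can be straightened simultaneously by an isotopy. This proves (b).
\end{proof}

We now attach a circle to each face. Let $\wt P\subset\wt M$ be a lift of $P^+$ or $P^-$. It is the universal cover of that polyhedron, because $F\times\{\pm1\}$ is incompressible. Define an \emph{apex} $A$ and a plane geometry $X\subset\partial\HH^3$ as follows.
\begin{itemize}
\item If $g=1$, then $A$ is the parabolic point of $\wt P$ corresponding to $F\times\{\pm1\}$, and $X=\partial\HH^3\setminus\{A\}$ with a Euclidean metric.
\item If $g>1$, then $A$ is the boundary plane of $\wt M$ contained in $\wt P$, and $X$ is the open disk at infinity bounded by $\partial A$ on the side of $\wt M$, with its Poincar\'e metric.
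\end{itemize}
In both cases $\pi_1F$ acts on $X$ by isometries.

The surfaces $W^*$ and $B^*$ avoid a neighborhood of $F\times\{\pm1\}$. So the plane of a face $f$ of $\wt P$ meets infinity in a compact circle $C_f\subset X$. Let $D_f\subset X$ be the open disk it bounds, with center $o_f$ and radius $r_f$ in the metric of $X$. All of $\wt P$, including the apex, lies on one side of the sheet through $f$, and the isotopy carries no cusp or boundary plane across that sheet. Therefore
\begin{equation}\label{empty}
\text{no ideal vertex of $\wt P$ lies in any of the disks $D_f$.}
\end{equation}

If faces $f$ and $h$ share an edge $e$, then $C_f$ and $C_h$ cross at the two ends of $e$. Let $\theta_e\in(0,\pi)$ be the angle there of the region outside both disks. The radii and angles are invariant under $\pi_1F$. So the two polyhedra give numbers $r_f^\pm$ and $\theta_e^\pm$, indexed by the faces and edges of $\Gamma$.

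\begin{lemma}\label{angles}
For every edge $e$ of $\Gamma$, we have $\theta_e^+=\theta_e^-$.
\end{lemma}

\begin{proof}
Place an ideal vertex of $\wt P$ at $\infty$. By Lemma~\ref{lattice}(a), its four neighbors are the corners of a parallelogram whose sides lie on the circles (now lines) of the four incident faces. By \eqref{empty} the parallelogram is outside the four disks. Its angles are thus the angles $\theta$ of the four incident edges.

In the cusp that runs along $e$, the directed arcs $w_e$ and $b_e$ correspond to lattice vectors, which after changing signs we may call $\omega$ and $\beta$. The corner at their initial point is spanned by $\omega,\beta$, and the corner at their terminal point by $-\omega,-\beta$. These corners have equal angles, which are $\theta_e^-$ and $\theta_e^+$ by Section~\ref{top}.
\end{proof}

For an edge $e$ between faces $f$ and $h$ of $\wt P$, let $\Delta_e\subset X$ be the triangle whose vertices are $o_f$, $o_h$, and an end of $e$. It has sides $r_f$ and $r_h$ enclosing the angle $\pi-\theta_e$. Write $\varphi_{f,e}$ for its angle at $o_f$.

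The arc $C_f\cap D_h$ subtends the angle $2\varphi_{f,e}$ at $o_f$. It joins the ends of $e$, and by \eqref{empty} it contains no vertex of $f$. As $e$ runs over the sides of $f$, these arcs therefore go once around $C_f$. In each polyhedron we obtain
\begin{equation}\label{sum}
\sum_{e\subset\partial f}\varphi^\pm_{f,e}=\pi .
\end{equation}
When $g=1$, we scale the Euclidean metrics so that $r^+$ and $r^-$ agree on one face.

\begin{lemma}\label{radii}
For every face $f$ of $\Gamma$, we have $r_f^+=r_f^-$.
\end{lemma}

\begin{proof}
Suppose not. By symmetry we may assume that $U=\{f: r_f^+>r_f^-\}$ is nonempty. Let $e$ be an edge between a face $f\in U$ and a face $h$. By Lemma~\ref{angles}, we can superimpose $\Delta_e^+$ and $\Delta_e^-$ at their common angle $\pi-\theta_e$.

If $h\in U$, then $\Delta_e^+$ properly contains $\Delta_e^-$. Hence
\[
\varphi^+_{f,e}+\varphi^+_{h,e}\le\varphi^-_{f,e}+\varphi^-_{h,e}.
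\]
The inequality is strict when $g>1$, since the angle sum of a hyperbolic triangle is $\pi$ minus its area.

If $h\notin U$, pass from $\Delta_e^-$ to $\Delta_e^+$ in two moves. First shorten the side $r_h$ if necessary, which does not increase the angle at $o_f$. Then lengthen the side $r_f$, which decreases that angle by the exterior angle inequality. Hence
\[
\varphi^+_{f,e}<\varphi^-_{f,e}.
\]

Add these inequalities, one for each edge that borders a face in $U$. By \eqref{sum}, both sides total $\pi|U|$. But at least one inequality is strict. For $g>1$ they all are, and for $g=1$ the set $U$ omits a face, so the second case occurs. This is a contradiction.
\end{proof}

\begin{prop}\label{regular}
Every straightened face is regular: it has an isometry taking each vertex to the next.
\end{prop}

\begin{proof}
By Lemmas~\ref{angles} and~\ref{radii}, the triangles $\Delta_e^+$ and $\Delta_e^-$ are congruent. So in the two polyhedra the vertices of $f$ lie on circles of the same radius, separated by the same angles $2\varphi_{f,e}$. An isometry between the two copies of $X$ matches them, and it extends to an isometry of $\HH^3$. Thus the face $f$ of $P^+$ is isometric to the face $f$ of $P^-$, respecting the labels $e$ on the sides. By Proposition~\ref{decomp}, these are the same polygon of $W^*$ or $B^*$, with labels shifted by one step.
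\end{proof}

\begin{prop}\label{same}
Faces of the same color have the same number of sides.
\end{prop}

\begin{proof}
Take two straightened faces in a plane $S^*$ that share a side $p_1p_2$. Let $p_0,p_1,p_2,p_3$ and $q_0,p_1,p_2,q_3$ be consecutive vertices of these faces, where the first and last coincide for a triangle. With $p_1$ at $\infty$, Lemma~\ref{lattice}(a) shows that $p_2$ is the midpoint of $p_0$ and $q_0$. So the reflection of $S^*$ in $p_1p_2$ exchanges $p_0$ and $q_0$. Likewise it exchanges $p_3$ and $q_3$.

An isometry of $S^*$ is determined by its effect on three ideal points. The reflection therefore conjugates the rotation $(p_0,p_1,p_2)\mapsto(p_1,p_2,p_3)$ of the first face, given by Proposition~\ref{regular}, to the rotation $(q_0,p_1,p_2)\mapsto(p_1,p_2,q_3)$ of the second. The orders of these rotations are the numbers of sides, so these numbers agree. Since $\Gamma$ is connected, any two faces of one color are joined by a chain of faces of that color sharing crossing arcs.
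\end{proof}

\section{Right-angled Structure}\label{right}

\begin{proof}[Proof of Theorem~\ref{main}]
$(1)\Rightarrow(2)$. The faces are flat. Around a crossing arc they alternate in color and meet at right angles, so the two faces of each color meet at angle $\pi$.

\medskip
$(2)\Rightarrow(3)$. This is Proposition~\ref{same}.

\medskip
$(3)\Rightarrow(4)$. If there are $c$ crossings, then there are $2c$ edges, $2c/n$ white faces, and $2c/m$ shaded faces. Hence
\begin{equation}\label{euler}
\chi(F)=2c\left(\frac1n+\frac1m-\frac12\right).
\end{equation}
So there is a triangle with angles $\pi/n$, $\pi/m$, $\pi/2$, which is Euclidean if $g=1$ and hyperbolic if $g>1$.

Choose a center in each face. Join it to the corners of that face, and across each edge to the neighboring center. These arcs cut $F$ into triangles, two along each edge. Give each of them the shape above, with the angles $\pi/n$, $\pi/m$, $\pi/2$ at the white center, the shaded center, and the crossing respectively. The numbers of triangles around these points are $2n$, $2m$, and $4$, so we obtain a smooth metric of constant curvature.

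Straighten each edge of $\Gamma$ to the union of the altitudes from the right angles of its two triangles. Each face then consists of $2n$ or $2m$ congruent right triangles around its center, and so it is regular.

\medskip
$(4)\Rightarrow(1)$. The universal cover $X$ of $F$ is tiled by regular polygons with a common side length. Their angles $\alpha_n$ and $\alpha_m$ satisfy $2\alpha_n+2\alpha_m=2\pi$. If $g=1$, view $X$ as the boundary plane of the upper half-space, and put $A=\infty$. If $g>1$, use the Klein ball, with $A$ the equatorial disk and $X$ the lower hemisphere, identified isometrically with $A$ by vertical projection.

In either model, the ideal polygon spanned by the vertices of a tile projects vertically onto that tile. Join this polygon to $A$ by vertical geodesics to form a pyramid. The pyramids fit together just as the tiles do. The quotient of their union by $\pi_1F$ is a generalized polyhedron $P$ with graph $\Gamma$.

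Each pyramid has the symmetries of its tile, so its base is regular. Its vertical edges are perpendicular to $A$, or to the horospheres about $A$, so the dihedral angle along them is the angle $\alpha$ of the tile. The link of a base vertex is an isosceles Euclidean triangle, so the dihedral angles along the base are $(\pi-\alpha)/2$. Every dihedral angle of $P$ is therefore
\[
\frac{\pi-\alpha_n}{2}+\frac{\pi-\alpha_m}{2}=\frac\pi2 .
\]

Realize $P^+$ as $P$ and $P^-$ as its mirror image. Since the faces are regular, the rotations of Proposition~\ref{decomp} are realized by isometries. At every base vertex take the horoball at one fixed large distance from $A$, or from a fixed horoball about $A$ if $g=1$. The symmetries of each pyramid permute these horoballs, so the gluing maps match them.

Consequently the four edges at each crossing arc are identified without shearing and with total angle $2\pi$, and the horospherical vertex links close up to Euclidean tori. The apexes give totally geodesic boundary if $g>1$, and two further cusps if $g=1$. The resulting metric is nonsingular and complete, with finite volume, so it is the hyperbolic structure on $M$.
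\end{proof}

We also recover the answer given in \cite{KK} to a question of Champanerkar, Kofman, and Purcell \cite[Question 5.2]{CKP}.

\begin{corollary}
The RGCR links in the thickened torus are the quotients of the square weave and of the triaxial link.
\end{corollary}

\begin{proof}
For $g=1$, equation \eqref{euler} forces $(n,m)$ to be $(4,4)$, $(3,6)$, or $(6,3)$. The regular tilings $[4,4,4,4]$ and $[3,6,3,6]$ are the diagrams of these two links. Now apply Theorem~\ref{main}.
\end{proof}

\end{document}
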